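\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dB}{\dot{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\n}[1]{\left\|#1\right\|}

\begin{document}
\title[Non-existence of time-periodic flows on $\R^2$]
{Non-existence of time-periodic Navier--Stokes flows on the whole plane in all scaling critical Besov spaces}
\author{Claude}
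\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible Navier--Stokes equations on $\R^2$ driven by a time-periodic force. Fujii proved that certain small forces generate no small time-periodic solution in $\dB^0_{2,1}$. We remove both the smallness of the solution and the restriction on the function space. For every period, a generic smooth force generates no time-periodic solution, of any size, in the widest critical space $\dB^{-1}_{\infty,\infty}$. Such forces may be arbitrarily small in the narrowest critical Besov space $\dB^{-1}_{1,1}$. Moreover, every global solution of the initial value problem is unbounded in $\dB^{-1}_{\infty,\infty}$ as $t\to\infty$. The same holds for generic stationary forces. The proof rests on a singular steady flow of size $|x|^{-1}(\log(1/|x|))^{-1/2}$, by means of which a small force can imitate a large one.
\end{abstract}
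\maketitle

\section{Introduction}\label{sec:intro}
We are concerned with the forced Navier--Stokes system on the plane,
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad &t\in I,\ x\in\R^2,\\
\div u=0,&t\in I,\ x\in\R^2.
\end{cases}
\end{equation}
Here $I$ is an open interval, $u$ and $p$ are the velocity and the pressure, and the given force $f$ is periodic in time or independent of time. The system is preserved by the scaling
\[
u\mapsto\lambda u(\lambda^2t,\lambda x),\qquad f\mapsto\lambda^3f(\lambda^2t,\lambda x).
\]
The corresponding critical Besov spaces are $\dB^{2/p-3}_{p,\sigma}$ for the force and $\dB^{2/p-1}_{p,\sigma}$ for the velocity, and
\begin{equation}\label{eq:chain}
\dB^{-1}_{1,1}\hookrightarrow\dB^{\frac2p-3}_{p,\sigma},\qquad
\dB^{\frac2p-1}_{p,\sigma}\hookrightarrow\dB^{-1}_{\infty,\infty}\qquad(1\le p,\sigma\le\infty).
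\end{equation}
The strongest non-existence statement in this scale is therefore one in which the force is small in $\dB^{-1}_{1,1}$ and the velocity is merely bounded in $\dB^{-1}_{\infty,\infty}$. Our aim is to prove this statement.

\subsection{Known results and the position of this paper}
In dimensions $n\ge3$, small periodic forces generate small periodic flows. This goes back to Maremonti \cite{Mar} and Kozono and Nakao \cite{KN}. Yamazaki \cite{Yam00} obtained it in the critical space $L^{n,\infty}$, and Fujii \cite{Fuj26} in $\dB^{n/p-1}_{p,\sigma}$ for $1\le p<n$ and $1\le\sigma\le\infty$.

On the plane, Galdi \cite{Gal} constructed periodic flows around a non-zero constant velocity. For the stationary problem, Yamazaki \cite{Yam09} found small solutions in an $L^{2,\infty}$ framework under symmetry assumptions. Guillod, Korobkov, and Ren \cite{GKR} proved that every compactly supported force of zero mean generates a solution tending to zero at infinity, with no rate of decay. Guillod \cite{Gui} showed that two of the Stokes flows decaying like $|x|^{-1}$ cannot be the asymptote of a Navier--Stokes flow. He also observed numerically a slower decay for some forces of zero mean.

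The results closest to ours are due to Fujii. In \cite{Fuj24} he proved that some small stationary forces generate no small solution in $\dB^{2/p-1}_{p,1}$, $1\le p\le2$. In \cite{Fuj26} he proved that, for $1\le p\le 2$, small $\delta>0$, and $T\le2^{1/\delta^2}$, some $T$-periodic force of norm at most $\delta$ in $\widetilde{C}(\R;\dB^{2/p-3}_{p,1})$ generates no $T$-periodic solution in $BC(\R;\dB^0_{2,1})$ that is small at some time. See \cite{FujL2} for a later non-uniqueness result in $\dB^0_{2,\sigma}$, $\sigma>1$.

These theorems leave open the existence of large solutions, and of solutions in wider spaces such as $L^2$ and $L^{2,\infty}$. They detect a tail of size $|x|^{-1}$ in the second Picard iterate. Such a tail is admissible when $\sigma=\infty$, so this case needs another mechanism. We find one at the cubic order.

\subsection{Main results}
We write $\B:=\dB^{-1}_{\infty,\infty}(\R^2)$ for the space of tempered distributions with
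\[
\n{u}_\B:=\sup_{\tau>0}\sqrt\tau\,\|e^{\tau\Delta}u\|_{L^\infty}<\infty.
\]
Besides the spaces in \eqref{eq:chain}, it contains $L^2$, $L^{2,\infty}$, and $BMO^{-1}$.

A \emph{solution} in an open set $Q\subset\R\times\R^2$ is a vector field $u\in L^4_{\rm loc}(Q)$ such that
\[
\div u=0,\qquad\curl\bigl(\partial_tu-\Delta u+\div(u\otimes u)-f\bigr)=0\qquad\text{in }\mathcal D'(Q).
\]
No condition is put on the pressure. If $Q=I\times\mathcal U$, the assumption $u\in L^\infty(I;\B)$ means that $u$ is the restriction of an element of $L^\infty(I;\B)$.

We take the forces from the Fr\'echet spaces
\[
\X:=\dB^{-1}_{1,1}(\R^2)\cap\bigcap_{m\ge0}W^{m,1}(\R^2),\qquad\X_T:=C^\infty(\R/T\mathbb Z;\X).
\]

\begin{thm}[Generic non-existence]\label{thm:1}
Let $T>0$, and let $\mathcal Y=\X_T$ or $\mathcal Y=\X$. There is a dense $G_\delta$ set $\mathcal G\subset\mathcal Y$ such that every $f\in\mathcal G$ has the following property.
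\begin{itemize}
\item[(P)] For each $M>0$ there is $\tau>0$ such that, if $|I|\ge\tau$, no solution of \eqref{eq:NS} in $I\times\R^2$ satisfies $\n{u}_{L^\infty(I;\B)}\le M$.
\end{itemize}
In particular, for all $T,\delta>0$ there is a smooth $T$-periodic force with
\[
\n{f}_{\widetilde{L^\infty}(\R;\dB^{-1}_{1,1})}\le\delta
\]
for which \eqref{eq:NS} has no solution in $L^\infty(t_0,\infty;\B)$ for any $t_0$. Hence it has no time-periodic solution in $L^\infty(\R;\dB^{2/p-1}_{p,\sigma})$ for any $1\le p,\sigma\le\infty$.
\end{thm}

The next two theorems concern forces that are localized in space.

\begin{thm}[Localized forces]\label{thm:2}
Let $\delta>0$. In each of the following cases there is a time-independent force with $\n{f}_{\dB^{-1}_{1,1}}\le\delta$ and the stated properties.
\begin{enumerate}
\item The force is supported in the unit disc and smooth away from the origin. For every non-empty open interval $I$, no solution in $I\times(\R^2\setminus\{0\})$ belongs to $L^\infty(I;\B)$.
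\item Given an unbounded non-decreasing function $\Lambda:[0,\infty)\to[1,\infty)$, the force belongs to $\X$, has property {\rm(P)}, and satisfies
\[
|f(x)|\le\delta\Lambda(|x|)(1+|x|)^{-3}.
\]
\end{enumerate}
\end{thm}

\begin{thm}[Smooth forces supported in a fixed disc]\label{thm:3}
There are $\varepsilon_0>0$ and time-independent forces $f_n\in C_c^\infty(B_1)$, tending to zero in $\dB^{-1}_{1,1}$ and in every $C^m$, with the following property. For any $n$ and $t_0$, no solution in $(t_0,\infty)\times\R^2$ with force $f_n$ satisfies $\n{u}_{L^\infty(t_0,\infty;\B)}\le\varepsilon_0$.
\end{thm}

\begin{rem}
Several comments are in order.
\begin{enumerate}
\item The class $L^4_{\rm loc}$ contains all locally bounded flows and the Leray class. For $f\in\X_T$ it also contains the mild solutions in $C(\R;\dB^0_{2,1})$. Indeed, by the unconditional uniqueness proved in \cite{Fuj26}, these coincide on short intervals with the standard local solutions, which lie in $L^4_tL^4_x$. Thus Theorem \ref{thm:1} contains the non-existence theorem of \cite{Fuj26}. We claim nothing about singular distributional solutions such as those of \cite{CH}.
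\item Theorem \ref{thm:1} with $\mathcal Y=\X$ rules out stationary solutions in $\B\cap L^4_{\rm loc}$. In particular it rules out bounded ones that decay like $|x|^{-1}$.
\item The proof of Theorem \ref{thm:2}\,(2) uses the equation only in discs that lie far away in $\{x_1>0\}$. Extending $u$ by zero, we obtain non-existence in $L^\infty(\R;L^{2,\infty})$ on the half plane and on exterior domains as well, whatever the boundary condition.
\item For each $M$, Proposition \ref{prop:obs} gives a small force in $C_c^\infty$ that excludes the solutions of norm at most $M$. We do not know whether a \emph{single} small force in $C_c^\infty\cap\dB^{-1}_{1,1}$ can exclude solutions of every size.
\end{enumerate}
\end{rem}

We now describe the proof. The Stokes dipole has the stream function $a\sin2\theta$. Under the nonlinear equation its amplitude drifts with $s=\log|x|$ according to
\[
\frac{da}{ds}=\frac{a^3}{24}+O(a^4),
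\]
so it \emph{grows} outwards. As in \cite{Fuj24,Fuj26}, a tiny force creates a tiny dipole through its Reynolds stress. After sufficiently many scales, this dipole reaches a prescribed small amplitude $\alpha$.

We place about $\ell^{-2}$ such flows, with $\alpha\sim\lambda\ell^2$, on a lattice of mesh $\ell$. Their total velocity has size $\lambda\ell$ in $L^{2,\infty}$, whereas their total stress has size $\lambda$. Consequently, any solution driven by the tiny forces behaves on the unit scale as if it were driven by $\lambda F$, with a fixed smooth $F$. An energy estimate shows that its norm in $\B$ is then at least $c\lambda^{1/3}$.

The lattice is in the spirit of the homogenization with exponentially small holes of Cioranescu and Murat \cite{CM}. Producing a prescribed stress from small scales is also the basic step of convex integration.

\subsection{Organization and notation}
Section \ref{sec:pre} collects the preliminary estimates. In Section \ref{sec:block} we construct the singular flow and truncate it. Section \ref{sec:pf} contains the proofs of the theorems. An interior estimate is proved in Appendix \ref{sec:a}.

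The letter $C$ denotes constants, which are absolute unless a dependence is indicated. We write $B_r(x_0)$ for a disc, $B_r=B_r(0)$, and $Q_r=(-r^2,r^2)\times B_r$. We put $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl u=\partial_1u_2-\partial_2u_1$. The Helmholtz projection is $\PP$. We fix a radial $\chi\in C_c^\infty(B_{3/4};[0,1])$ with $\chi=1$ on $B_{1/2}$, and set
\[
J:=\operatorname{diag}(1,-1),\qquad F:=\div(\chi J)=(\partial_1\chi,-\partial_2\chi).
\]

\section{Preliminaries}\label{sec:pre}
Let $\Delta_j$ be the homogeneous Littlewood--Paley operators; see \cite{BCD}. We use the norms
\[
\n{f}_{\dB^{-1}_{1,1}}=\sum_{j\in\mathbb Z}2^{-j}\n{\Delta_jf}_{L^1},\qquad
\n{f}_{\widetilde{L^\infty}(\R;\dB^{-1}_{1,1})}=\sum_{j\in\mathbb Z}2^{-j}\n{\Delta_jf}_{L^\infty(\R;L^1)}.
\]
They are invariant under translations and dyadic scalings of the force. The second norm is continuous on $\X_T$, because
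\[
\sup_t\n{\Delta_jf}_{L^1}\le\int_0^T\bigl(T^{-1}\n{\Delta_jf}_{L^1}+\n{\Delta_j\partial_tf}_{L^1}\bigr)dt.
\]
The space $\B$ is the dual of $\dB^1_{1,1}$. Hence, for $\varphi\in C_c^\infty$,
\begin{equation}\label{eq:test}
\bigl|\langle u,\varphi((\cdot-x_0)/r)\rangle\bigr|\le C(\varphi)\,r\n{u}_\B.
\end{equation}
We fix a radial $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$, and put $\phi_h=h^{-2}\phi(\cdot/h)$.

\begin{lemm}\label{lemm:ineq}
\begin{enumerate}
\item If $w=v+z\in\B$ with $v\in H^1$ and $z\in L^4$, then
\[
\n{w}_{L^4}^4\le C\n{w}_\B^2\n{\nabla v}_{L^2}^2+C\n{z}_{L^4}^4.
\]
\item If $U\in L^{2,\infty}$ is independent of time and $S>0$, then
\[
\n{\int_0^te^{(t-\tau)\Delta}\PP\div(U\otimes w+w\otimes U)\,d\tau}_{L^4((0,S)\times\R^2)}
\le C\n{U}_{L^{2,\infty}}\n{w}_{L^4((0,S)\times\R^2)}.
\]
\end{enumerate}
\end{lemm}
\begin{proof}
(1) We follow Hedberg \cite{Hed}. Let $\mathcal M$ be the maximal operator. By \eqref{eq:test}, almost everywhere and for all $h>0$,
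\begin{align*}
|w|&\le|\phi_h*w|+|v-\phi_h*v|+|z-\phi_h*z|\\
&\le C\bigl(h^{-1}\n{w}_\B+h\mathcal M(\nabla v)+\mathcal Mz\bigr).
\end{align*}
We optimize $h$ at each point and apply the maximal theorem.

(2) The kernel of $e^{t\Delta}\PP\div$ is bounded by $C(|x|+\sqrt t)^{-3}$, so its $L^1_t$ norm is at most $C|x|^{-1}$. Put $\bar w(y)=\n{w(\cdot,y)}_{L^4(0,S)}$. By Minkowski's and Young's inequalities, the $L^4(0,S)$ norm of the integral at the point $x$ is at most $C(|\cdot|^{-1}*(|U|\bar w))(x)$. The inequalities of O'Neil \cite{ON} in Lorentz spaces give
\[
\n{|\cdot|^{-1}*(|U|\bar w)}_{L^4}\le C\n{U\bar w}_{L^{4/3,4}}\le C\n{U}_{L^{2,\infty}}\n{\bar w}_{L^4}.\qedhere
\]
\end{proof}

The next lemma says that a bound in $\B$, however large, controls a solution in the interior. It is proved in Appendix \ref{sec:a}.

\begin{lemm}\label{lemm:int}
Let $u$ be a solution in $Q_4$. Assume that $|\curl f|\le K$ in $Q_4$ and $\n{u}_{L^\infty(-16,16;\B)}\le M$. Then
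\[
\n{u}_{L^\infty(Q_1)}+\n{\curl u}_{C^{1/6}(Q_1)}\le C(M,K).
\]
\end{lemm}

\begin{df}
A time-independent force $g\in C_c^\infty(\R^2)$ is an \emph{$M$-obstruction} if no solution in $\R\times\R^2$ with force $g$ satisfies $\n{u}_{L^\infty(\R;\B)}\le M$.
\end{df}

This notion is local and stable in the following sense. We write
\[
g^{L,x_0}(x):=L^{-3}g((x-x_0)/L).
\]

\begin{lemm}\label{lemm:loc}
Let $g$ be an $M$-obstruction. There is $R\ge1$ with $\supp g\subset B_R$ and the following property. Let $L>0$, $x_0\in\R^2$, and $|I|\ge2L^2R^2$, and assume
\begin{equation}\label{eq:close}
\sup_{I\times B_{LR}(x_0)}|\curl(f-g^{L,x_0})|<L^{-4}R^{-1}.
\end{equation}
Then no solution in $I\times B_{LR}(x_0)$ with force $f$ satisfies $\n{u}_{L^\infty(I;\B)}\le M$.
\end{lemm}
\begin{proof}
Suppose that no such $R$ exists. After translation and scaling, we find for all large $n$ a solution $u_n$ in $Q_n$, with force $f_n$, such that
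\[
|\curl(f_n-g)|<1/n\ \text{ in }Q_n,\qquad\n{u_n}_{L^\infty(-n^2,n^2;\B)}\le M.
\]
By Lemma \ref{lemm:int}, a subsequence converges to some $u$ weakly-$*$ in $L^\infty_{\rm loc}(\R\times\R^2)$ and in $L^\infty_{\rm loc}(\R;\B)$, while $\omega_n=\curl u_n$ converges locally uniformly. Thus we may pass to the limit in
\[
\partial_t\omega_n-\Delta\omega_n+\div(u_n\omega_n)=\curl f_n.
\]
The limit $u$ is a solution in $\R\times\R^2$ with force $g$. By lower semicontinuity $\n{u}_{L^\infty(\R;\B)}\le M$, which is a contradiction.
\end{proof}

\section{Stationary analysis: Amplification of a dipole}\label{sec:block}
For a stream function $\psi$ and $U=\nabla^\perp\psi$, we put
\[
\NN(\psi):=\curl\bigl(-\Delta U+\div(U\otimes U)\bigr)=-\Delta^2\psi+\nabla^\perp\psi\cdot\nabla\Delta\psi.
\]
We call a function \emph{doubly odd} if it is odd in $x_1$ and in $x_2$. In polar coordinates this means that it is a series in $\sin n\theta$ with $n$ even. The operator $\NN$ preserves this class.

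\subsection{A singular stationary flow}
\begin{prop}\label{prop:sing}
There are $\alpha_*>0$ and smooth doubly odd functions $\psi_\alpha$ on $B_2\setminus\{0\}$, $0<\alpha\le\alpha_*$, with the following properties.
\begin{enumerate}
\item $\NN(\psi_\alpha)=0$.
\item $\n{\psi_\alpha-\alpha\sin2\theta}_{C^m(\{1/2\le|x|\le1\})}\le C(m)\alpha^2$ for all $m$.
\item For $0<r\le1$ we have $\psi_\alpha(rx)=\psi_{a_\alpha(r)}(x)$, where $0<a_\alpha(r)\le\alpha$ and
\[
\lim_{r\to0}a_\alpha(r)^2\log(1/r)=12.
\]
\end{enumerate}
\end{prop}

We use the center manifold theorem in Hilbert spaces, due to Mielke \cite{Mie}, in the following special case; see \cite[Theorems 2.9 and 2.20]{HI}.

\medskip\noindent
\emph{Let $A$ be a closed operator in a Hilbert space $\mathcal H$ with domain $\mathcal Z$, and let $N:\mathcal Z\to\mathcal Z$ be a bounded quadratic map. Assume that $0$ is an algebraically simple eigenvalue of $A$, that the rest of the spectrum has positive distance from $i\R$, and that $\|(i\tau-A)^{-1}\|_{\mathcal H\to\mathcal H}\le C/|\tau|$ for large real $|\tau|$. Then, for each finite $k$, there are $C^k$ maps $a\mapsto Y(a)\in\mathcal Z$ and $a\mapsto\beta(a)\in\R$, defined near $a=0$, such that $Y(0)=0$, $Y'(0)$ spans $\ker A$, and $\beta(a)=O(a^2)$. Moreover, $y=Y(a(s))$ solves $y'=Ay+N(y)$ whenever $a'=\beta(a)$.}

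\begin{proof}[Proof of Proposition \ref{prop:sing}]
Let $s=\log|x|$ and $\Omega=\psi_{ss}+\psi_{\theta\theta}=|x|^2\Delta\psi$. Then $|x|^4\NN(\psi)=-\mathcal L\psi+\mathcal Q(\psi)$, where
\[
\mathcal L\psi=\bigl((\partial_s-2)^2+\partial_\theta^2\bigr)\Omega,\qquad
\mathcal Q(\psi)=\psi_s\Omega_\theta-\psi_\theta\Omega_s+2\psi_\theta\Omega.
\]

\emph{Step 1: Reduction.} Let $H^m_\#$ be the closed span of $\{\sin n\theta\ ;\ n=2,4,\dots\}$ in $H^m(\mathbb T)$. We write $\mathcal L\psi=\mathcal Q(\psi)$ as $y'=Ay+N(y)$ for $y=(\psi,\psi_s,\psi_{ss},\psi_{sss})$, with
\[
\mathcal H=H^3_\#\times H^2_\#\times H^1_\#\times H^0_\#,\qquad
\mathcal Z=H^4_\#\times H^3_\#\times H^2_\#\times H^1_\#.
\]
The map $N=(0,0,0,\mathcal Q)$ is bounded on $\mathcal Z$, since $H^1(\mathbb T)$ is an algebra.

On the $n$th mode we use the coordinates $(n^3y_0,n^2y_1,ny_2,y_3)$. In these coordinates $A$ is a matrix $A_n$ with characteristic polynomial
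\[
((\xi-2)^2-n^2)(\xi^2-n^2),
\]
and $n^{-1}A_n$ converges to the companion matrix of $(\xi^2-1)^2$. Hence, for large $n$, we have $\|(i\tau-A_n)^{-1}\|\le C/(n+|\tau|)$ for all real $\tau$, and $\|(\xi-A_n)^{-1}\|\le C/n$ for $\xi$ in any given bounded set. This proves the resolvent estimate. It also shows that the spectrum of $A$ consists of the numbers $\pm n$ and $2\pm n$. The eigenvalue $0$ occurs only for $n=2$ and is simple, with eigenvector $(\sin2\theta,0,0,0)$.

The theorem therefore applies, with $k=6$. Let $\Psi(a)\in H^4_\#$ be the first component of $Y(a)$. We choose the parameter so that $a$ is exactly the coefficient of $\sin2\theta$ in $\Psi(a)$. Then $\Psi(a)=a\sin2\theta+O(a^2)$.

\emph{Step 2: The reduced equation.} Along $\psi=\Psi(a(s))$ we have $\partial_s=\beta(a)\partial_a$. Thus $\psi_s=O(|\beta|)$ and $\partial_s^j\psi=O(|a\beta|)$ for $j=2,3,4$, in $H^4_\#$. For $V=\psi_\theta$ the equation becomes
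\[
\partial_\theta\bigl(V_{\theta\theta}+4V-4V_s-V^2\bigr)=O(|a\beta|)\qquad\text{in }L^2(\mathbb T).
\]
Let $[\,\cdot\,]_n$ denote the coefficient of $\cos n\theta$. We have $[V]_2=2a$, $[V_s]_2=2\beta$, and $[V_s]_4=O(|a\beta|)$. Hence
\begin{equation}\label{eq:modes}
-8\beta=[V^2]_2+O(|a\beta|),\qquad-12[V]_4=[V^2]_4+O(|a\beta|).
\end{equation}
Since $V=2a\cos2\theta+O(a^2)$ has zero mean,
\[
[V^2]_4=2a^2+O(|a|^3),\qquad[V^2]_2=2a[V]_4+O(a^4).
\]
The second relation in \eqref{eq:modes} gives $[V]_4=-a^2/6+O(|a|^3)$. The first then gives
\[
\beta(a)=\frac{a^3}{24}+O(a^4).
\]

\emph{Step 3: Conclusion.} For small $\alpha>0$, let $a(s)$, $s\le2$, solve $a'=\beta(a)$ with $a(0)=\alpha$. It is positive and increasing, and tends to $0$ as $s\to-\infty$. Moreover $(a^{-2})'\to-1/12$. Therefore
\[
\psi_\alpha(x):=\Psi(a(\log|x|))(\theta),\qquad a_\alpha(r):=a(\log r)
\]
satisfy (1) and (3).

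The difference $\psi_\alpha-\alpha\sin2\theta$ is $O(\alpha^2)$ in $H^4((-2,2)\times\mathbb T)$, and $\mathcal L$ maps it to $\mathcal Q(\psi_\alpha)$. The operator $\mathcal L$ is elliptic of order four, and $\mathcal Q$ is a bounded quadratic map from $H^m$ to $H^{m-3}$ for $m\ge4$. Interior elliptic estimates, applied repeatedly, yield the smoothness and (2).
\end{proof}

The positive sign of $\beta$ is the essential point. It agrees with the condition $4+\Phi/\pi<k^2$ in \v Sver\'ak's classification \cite{Sve} of the homogeneous flows of flux $\Phi$, which forces $\Phi<0$ when $k=2$.

\subsection{The building block}
We cut off $\psi_\alpha$ at the scales $1$ and $\rho\ll1$. The outer cut-off leaves a dipole force of size $\alpha$. The force left by the inner cut-off can be made arbitrarily small.

\begin{prop}\label{prop:block}
Let $0<\alpha\le\alpha_*$. There is $e_\alpha\in C_c^\infty(B_1)$, and for all sufficiently small dyadic $\rho$ there are $U_{\alpha,\rho},G_{\alpha,\rho}\in C_c^\infty(B_1)$, with the following properties. We write $U=U_{\alpha,\rho}$ and $g_{\alpha,\rho}=\rho^{-3}G_{\alpha,\rho}(\cdot/\rho)$.
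\begin{enumerate}
\item $\div U=0$ and $\curl(-\Delta U+\div(U\otimes U))=\curl(g_{\alpha,\rho}-e_\alpha)$.
\item $|U(x)|\le C\alpha/|x|$, and $U=\nabla^\perp\psi_\alpha$ for $\rho\le|x|\le1/2$.
\item $|e_\alpha|\le C\alpha$, $\int e_\alpha\,dx=0$, and $\int x\otimes e_\alpha\,dx=-4\pi\alpha J+O(\alpha^2)$.
\item As $\rho\to0$, $G_{\alpha,\rho}\to0$ in every $C^m$ and in $\dB^{-1}_{1,1}$. In particular $\n{g_{\alpha,\rho}}_{\dB^{-1}_{1,1}}\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{A right inverse of the curl.} Let $h\in C_c^\infty(B_1\setminus\{0\})$ be doubly odd, and put
\[
\mu(h):=\int x_1x_2h\,dx.
\]
Let $q$ be the solution of $\partial_\theta q=-h$ with zero mean on circles, and set $\K h:=q(x)x$. Then $\curl\K h=h$. The function $q$ is a series in $\cos n\theta$ with even $n\ge2$, and $\partial_\theta(x_1x_2)=x_1^2-x_2^2$. Consequently
\begin{equation}\label{eq:K}
\int\K h\,dx=0,\qquad\int x\otimes\K h\,dx=\tfrac12\mu(h)J.
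\end{equation}

\emph{The outer force.} For $x\ne0$ let $h_\alpha:=-\NN(\chi\psi_\alpha)$. This function is supported in $\{1/2\le|x|\le3/4\}$, where it equals $\alpha\Delta^2(\chi\sin2\theta)+O(\alpha^2)$. We have
\[
\sin2\theta=\partial_1\partial_2(|x|^2\log|x|),\qquad\Delta^2(|x|^2\log|x|)=8\pi\delta_0.
\]
So the compactly supported distribution $\Delta^2(\chi\sin2\theta)$ equals $8\pi\partial_1\partial_2\delta_0$ in $B_{1/2}$. It annihilates $x_1x_2$, and therefore $\mu(h_\alpha)=-8\pi\alpha+O(\alpha^2)$. By \eqref{eq:K}, the force $e_\alpha:=\K h_\alpha$ satisfies (3).

\emph{The inner force.} Choose a doubly odd $\Theta_+\in C_c^\infty(\{1/8<|x|<1/2\})$ with
\[
\int\bigl((\partial_1\Theta_+)^2-(\partial_2\Theta_+)^2\bigr)dx=1.
\]
For instance, extend an anisotropic bump from the first quadrant by odd reflections. Let $\Theta_-(x_1,x_2):=\Theta_+(x_2,x_1)$. From the identity
\[
\curl\div(u\otimes u)=(\partial_1^2-\partial_2^2)(u_1u_2)+\partial_1\partial_2(u_2^2-u_1^2)
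\]
we obtain $\mu(\NN(\eta\Theta_\pm))=\pm\eta^2$ for every $\eta\ge0$.

Put $a=a_\alpha(\rho)$ and
\[
H:=\NN\bigl((1-\chi)\psi_a+\eta\Theta_\pm\bigr)=\NN((1-\chi)\psi_a)+\NN(\eta\Theta_\pm)\qquad\text{in }B_1.
\]
The second equality holds because the two supports are disjoint. The first term on the right is supported in $\{1/2\le|x|\le3/4\}$ and is $O(a)$ in every $C^m$. We can therefore choose the sign and $\eta\le C\sqrt a$ so that $\mu(H)=0$.

Set $G_{\alpha,\rho}:=\K H$. It is $O(\sqrt a)$ in every $C^m$. By \eqref{eq:K}, its moments of order zero and one vanish. Taylor's formula applied to the kernel of $\Delta_j$ gives
\[
\n{\Delta_jG_{\alpha,\rho}}_{L^1}\le C\min\{1,4^j\}\n{G_{\alpha,\rho}}_{L^1}.
\]
Thus $\n{G_{\alpha,\rho}}_{\dB^{-1}_{1,1}}\le C\sqrt a$. Since $a\to0$ as $\rho\to0$, this proves (4).

\emph{The velocity.} Let $U:=\nabla^\perp\psi$, where
\[
\psi(x):=\chi(x)\bigl(1-\chi(x/\rho)\bigr)\psi_\alpha(x)+\eta\Theta_\pm(x/\rho).
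\]
By Proposition \ref{prop:sing}\,(1) and (3), $\NN(\psi)=\rho^{-4}H(\cdot/\rho)-h_\alpha$, which is (1). Parts (2) and (3) of the same proposition give $|\psi_\alpha|+|x||\nabla\psi_\alpha|\le C\alpha$ in $B_1\setminus\{0\}$. Since $\eta\le\alpha$ for small $\rho$, (2) follows.
\end{proof}

\section{Nonstationary analysis: Proofs of Theorems \ref{thm:1}--\ref{thm:3}}\label{sec:pf}
\subsection{Comparison with an arbitrary solution}
For $E\in C_c^\infty(\R^2)$ with $\int E\,dx=0$, we put
\[
[E]:=\sup\bigl\{|\langle E,\varphi\rangle|\ ;\ \varphi\in\mathcal S,\ \|\nabla^2\varphi\|_{L^{4/3}}\le1\bigr\}.
\]
In the next lemma the solution $u$ need not be small, periodic, or unique. The estimate does not involve the size of $g$ or of the derivatives of $U$.

\begin{lemm}\label{lemm:comp}
There are absolute constants $c_0,C_0>0$ with the following property. Let $M\ge1$ and $\lambda\ge0$. Let $U,g,E\in C_c^\infty(\R^2)$ satisfy $\div U=0$, $\int E\,dx=0$, and
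\begin{gather}
\curl\bigl(-\Delta U+\div(U\otimes U)\bigr)=\curl(g-\lambda F-E),\label{eq:approx}\\
\n{U}_{L^{2,\infty}}+[E]\le\varepsilon:=c_0M^{-2}(1+\lambda)^{-1}.\label{eq:small}
\end{gather}
Assume that $u$ is a solution in $\R\times\R^2$ with force $g$ and $\n{u}_{L^\infty(\R;\B)}\le M$. Then
\[
\operatorname*{ess\,inf}_{t\in\R}\n{u(t)-U}_{L^4}^4\le C_0(1+M^3\lambda)\qquad\text{and}\qquad\lambda\le C_0M^3.
\]
\end{lemm}
\begin{proof}
\emph{Step 1: The integral equation.} By Lemma \ref{lemm:int}, $u$ is bounded and $\curl u$ is continuous. For large $|x_0|$, the force vanishes in $B_{|x_0|/2}(x_0)$. Rescaling the same lemma to this disc gives
\[
|u(t,x)|\le C(M,g)(1+|x|)^{-1}.
\]
Thus $w:=u-U\in L^\infty(\R;L^4\cap L^\infty)$. After a translation in time, we may assume that $w(0)\in L^4$ is divergence free and that its curl is the value at $t=0$ of the continuous function $\curl w$. We claim that, for almost every $t>0$,
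\begin{equation}\label{eq:mild}
w(t)=e^{t\Delta}w(0)+\int_0^te^{(t-\tau)\Delta}\PP\bigl(\lambda F+E-\div(w\otimes w+U\otimes w+w\otimes U)\bigr)d\tau.
\end{equation}
The right-hand side belongs to $C([0,\infty);L^4)$. By \eqref{eq:approx}, the curls of both sides solve the same heat equation in $\mathcal S'$ with the same initial value, so they coincide. The difference of the two sides is then harmonic and in $L^4$, and hence zero.

From now on we use the continuous representative of $w$. Since $L^{2,\infty}\hookrightarrow\B$, we have $\n{w(t)}_\B\le2M$ for all $t\ge0$ if $c_0$ is small.

\emph{Step 2: Splitting.} Let $z_0:=(-\Delta)^{-1}\PP E$. Its Fourier transform lies in $L^{4/3}$ because $\int E\,dx=0$, so $z_0\in L^4$. Duality and the Calder\'on--Zygmund inequality give $\n{z_0}_{L^4}\le C[E]$. In the manner of Calder\'on \cite{Cal}, we split $w=v+z$ with
\begin{align*}
v(t)&:=\int_0^te^{(t-\tau)\Delta}\PP\bigl(\lambda F-\div(w\otimes w)\bigr)d\tau,\\
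z(t)&:=z_0+e^{t\Delta}(w(0)-z_0)-\int_0^te^{(t-\tau)\Delta}\PP\div(U\otimes w+w\otimes U)\,d\tau.
\end{align*}
As $w\otimes w\in L^\infty(\R;L^2)$, we have $v\in C([0,S];L^2)\cap L^2(0,S;H^1)$ for every $S>0$. Define the finite quantities $W,Z,D\ge0$ by
\[
W^4=\frac1S\int_0^S\n{w}_{L^4}^4dt,\quad Z^4=\frac1S\int_0^S\n{z}_{L^4}^4dt,\quad D^2=\frac1S\int_0^S\n{\nabla v}_{L^2}^2dt.
\]
Since $\|e^{t\Delta}(w(0)-z_0)\|_{L^4}\to0$ as $t\to\infty$, we can fix $S\ge1$ so large that this term contributes at most $\varepsilon$ to $Z$. Lemma \ref{lemm:ineq} then yields
\begin{equation}\label{eq:ZW}
Z\le C\varepsilon(1+W),\qquad W^4\le CM^2D^2+CZ^4.
\end{equation}

\emph{Step 3: The energy estimate.} Since $v(0)=0$ and $\int((w\cdot\nabla)v)\cdot v\,dx=0$, the energy identity for $v$ gives
\[
\int_0^S\n{\nabla v}_{L^2}^2dt\le\lambda\int_0^S\langle F,w-z\rangle\,dt+\int_0^S\!\!\int((w\cdot\nabla)v)\cdot z\,dx\,dt.
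\]
By \eqref{eq:test} we have $|\langle F,w\rangle|\le CM$. Hence $D^2\le C\lambda(M+Z)+WZD$, and so
\[
D^2\le C\lambda(M+Z)+W^2Z^2.
\]
If $W\ge1$, then $Z\le C\varepsilon W$, and \eqref{eq:ZW} implies
\[
W^4\le CM^3\lambda+C(M^2\lambda\varepsilon+M^2\varepsilon^2+\varepsilon^4)W^4\le CM^3\lambda+Cc_0W^4.
\]
For small $c_0$ we conclude that, in every case,
\begin{equation}\label{eq:W}
W^4\le C(1+M^3\lambda).
\end{equation}
This proves the first assertion.

\emph{Step 4: The bound for $\lambda$.} As $\curl F=-2\partial_1\partial_2\chi\not\equiv0$, we can fix a divergence-free $\varphi\in C_c^\infty$ with $\langle F,\varphi\rangle=1$. Testing the equation for $w$ with $\varphi$ and averaging over $(0,S)$, we obtain
\begin{align*}
\lambda={}&-\langle E,\varphi\rangle+\frac1S\langle w(S)-w(0),\varphi\rangle-\frac1S\int_0^S\langle w,\Delta\varphi\rangle\,dt\\
&-\frac1S\int_0^S\langle w\otimes w+U\otimes w+w\otimes U,\nabla\varphi\rangle\,dt.
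\end{align*}
We use \eqref{eq:test}, the embedding $L^{2,\infty}\subset L^{4/3}_{\rm loc}$, and \eqref{eq:W} to get
\[
\lambda\le C(\varepsilon+M+W^2+\varepsilon W)\le C\bigl(M+M^{3/2}\lambda^{1/2}\bigr).
\]
Therefore $\lambda\le CM^3$.
\end{proof}

\subsection{Small obstructions}
\begin{prop}\label{prop:obs}
For every $M\ge1$ and $\delta>0$ there is an $M$-obstruction $g$ with $\n{g}_{\dB^{-1}_{1,1}}\le\delta$.
\end{prop}
\begin{proof}
Fix $\lambda=2C_0M^3$. Let $\ell$ be a small dyadic number, with $\lambda\ell\le1$. For $k\in\mathbb Z^2$, let $\Gamma_k$ be the square with center $x_k=2\ell k$ and side $2\ell$. Put
\[
\alpha_k:=\pi^{-1}\lambda\ell^2\chi(x_k),\qquad\text{so that}\qquad4\pi\alpha_k=\lambda\chi(x_k)|\Gamma_k|.
\]
We have $\alpha_k\le\alpha_*$ when $\ell$ is small. At most $C\ell^{-2}$ of the $\alpha_k$ are positive, and the sums below run over these indices.

By Proposition \ref{prop:block}\,(4), we can choose $\rho_k$ with $\sum_k\n{g_{\alpha_k,\rho_k}}_{\dB^{-1}_{1,1}}\le\delta$. Define
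\begin{gather*}
U:=\sum_k\ell^{-1}U_{\alpha_k,\rho_k}\Bigl(\frac{\cdot-x_k}{\ell}\Bigr),\qquad g:=\sum_k(g_{\alpha_k,\rho_k})^{\ell,x_k},\\
E:=\sum_kE_k-\lambda F,\qquad E_k:=(e_{\alpha_k})^{\ell,x_k}.
\end{gather*}
Then $\n{g}_{\dB^{-1}_{1,1}}\le\delta$ and $\int E\,dx=0$. The $k$th terms are supported in the interior of $\Gamma_k$. The blocks thus do not interact, and \eqref{eq:approx} holds.

It remains to check \eqref{eq:small}. On $\Gamma_k$ we have $|U|\le C\alpha_k/|x-x_k|$. Hence $|\{|U|>\nu\}|\le C\nu^{-2}\sum_k\alpha_k^2$ for all $\nu>0$, and so
\[
\n{U}_{L^{2,\infty}}\le C\lambda\ell.
\]

Let $\varphi\in\mathcal S$. Let $P_k$ be the affine map such that $\varphi-P_k$ and its gradient have zero mean on $\Gamma_k$. Since $|E_k|\le C\lambda/\ell$, Poincar\'e's inequality gives
\[
|\langle E_k,\varphi-P_k\rangle|\le C\lambda\ell\int_{\Gamma_k}|\nabla^2\varphi|\,dx.
\]
By Proposition \ref{prop:block}\,(3),
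\begin{align*}
\langle E_k,P_k\rangle&=\bigl(-4\pi\alpha_kJ+O(\alpha_k^2)\bigr):\nabla P_k\\
&=-\lambda\chi(x_k)\int_{\Gamma_k}J:\nabla\varphi\,dx+O(\lambda^2\ell^2)\int_{\Gamma_k}|\nabla\varphi|\,dx.
\end{align*}
On the other hand, $\lambda\langle F,\varphi\rangle=-\lambda\int\chi J:\nabla\varphi\,dx$, and $|\chi-\chi(x_k)|\le C\ell$ on every square $\Gamma_k$. Summing over the squares and using Sobolev's inequality $\n{\nabla\varphi}_{L^4}\le C\|\nabla^2\varphi\|_{L^{4/3}}$, we obtain
\[
|\langle E,\varphi\rangle|\le C\lambda\ell\int_{B_2}\bigl(|\nabla^2\varphi|+|\nabla\varphi|\bigr)dx\le C\lambda\ell\|\nabla^2\varphi\|_{L^{4/3}}.
\]
Thus \eqref{eq:small} holds if $\ell$ is small enough. Since $\lambda>C_0M^3$, Lemma \ref{lemm:comp} shows that $g$ is an $M$-obstruction.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{thm:1}]
For $M\in\mathbb N$, let $\mathcal G_M$ be the set of $f\in\mathcal Y$ that satisfy \eqref{eq:close} with $I=\R$ for some $M$-obstruction $g$, its radius $R$ from Lemma \ref{lemm:loc}, and some $L$ and $x_0$. This set is open, because $\X\hookrightarrow W^{1,\infty}$.

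We show that $\mathcal G_M$ is dense. Let $f_0\in\mathcal Y$, $m\in\mathbb N$, and $\delta>0$. Take $g$ from Proposition \ref{prop:obs}. For dyadic $L$ and any $x_0$,
\[
\|g^{L,x_0}\|_{\dB^{-1}_{1,1}}\le\delta,\qquad\|\nabla^jg^{L,x_0}\|_{L^1}=L^{-1-j}\|\nabla^jg\|_{L^1}.
\]
Fix $L$ so large that $\|g^{L,x_0}\|_{W^{m,1}}\le\delta$. Since $f_0(\R)$ is compact in $W^{4,1}$, we have $\curl f_0(t,x)\to0$ as $|x|\to\infty$, uniformly in $t$. Therefore $f_0+g^{L,x_0}\in\mathcal G_M$ when $|x_0|$ is large. This proves the density.

By Baire's theorem, $\mathcal G:=\bigcap_M\mathcal G_M$ is a dense $G_\delta$ set. By Lemma \ref{lemm:loc}, each of its elements has property (P). The last assertions follow from the continuity of the $\widetilde{L^\infty}(\R;\dB^{-1}_{1,1})$ norm on $\X_T$ and from \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For $n\ge1$, let $g_n$ be an $n$-obstruction with $\n{g_n}_{\dB^{-1}_{1,1}}\le2^{-n}\delta$, and let $R_n$ be its radius. We put
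\[
f:=\sum_{n\ge1}g_n^{L_n,x_n},
\]
with dyadic $L_n$ and pairwise disjoint discs $B_{L_nR_n}(x_n)$. Then $\n{f}_{\dB^{-1}_{1,1}}\le\delta$. By Lemma \ref{lemm:loc}, no solution in $I\times B_{L_nR_n}(x_n)$ has norm at most $n$ if $|I|\ge2L_n^2R_n^2$.

For (1), take $x_n=(2^{-n},0)$ and $L_nR_n\le2^{-n-2}$. Every interval is then long enough for all large $n$.

For (2), take $x_n=(4L_nR_n,0)$. Choose $L_n\ge1$ successively so large that $L_nR_n\ge2L_{n-1}R_{n-1}$ and
\[
\|g_n^{L_n,x_n}\|_{W^{n,1}}\le2^{-n},\qquad(6R_n)^3\n{g_n}_{L^\infty}\le\delta\Lambda(3L_nR_n).
\]
Then $f\in\X$ and (P) holds. On the $n$th disc we have $3L_nR_n\le|x|$ and $1+|x|\le6L_nR_n$, which gives the pointwise bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Choose $\varphi\in C_c^\infty(\{1/2<|x|<1\})$ with $\langle\nabla^\perp\sin2\theta,\varphi\rangle=1$. Proposition \ref{prop:block} gives $\n{U_{\alpha,\rho}}_{L^{2,\infty}}+[e_\alpha]\le C\alpha$. We fix $\alpha$ so small that $C\alpha\le c_0$ and
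\[
\langle\nabla^\perp\psi_a,\varphi\rangle\ge a/2\qquad(0<a\le\alpha).
\]

Let $u$ be a solution in $\R\times\R^2$ with force $g_{\alpha,\rho}$ and $M':=\n{u}_{L^\infty(\R;\B)}\le1$. We apply Lemma \ref{lemm:comp} with $M=1$, $\lambda=0$, and $E=e_\alpha$. It gives a time $t$ with $\n{u(t)}_\B\le M'$ and $\n{u(t)-U_{\alpha,\rho}}_{L^4}\le C$.

For $2\rho\le r\le1/2$, put $\varphi_r=r^{-1}\varphi(\cdot/r)$, so that $\n{\varphi_r}_{L^{4/3}}\le Cr^{1/2}$. By Proposition \ref{prop:sing}\,(3) and \eqref{eq:test},
\[
\tfrac12a_\alpha(r)\le\langle U_{\alpha,\rho},\varphi_r\rangle\le C_1(M'+r^{1/2}),
\]
where $C_1$ is independent of $\rho$ and $r$. Since $a_\alpha(r)$ decays only logarithmically, we can fix $r$ with $C_1r^{1/2}\le a_\alpha(r)/4$. Then
\[
M'>\varepsilon_0:=\min\{1,a_\alpha(r)/(8C_1)\}
\]
for all small $\rho$. Thus $g_{\alpha,\rho}$ is an $\varepsilon_0$-obstruction, and by scaling so is $G_{\alpha,\rho}$. We take $f_n=G_{\alpha,\rho_n}$ with $\rho_n\to0$. Proposition \ref{prop:block}\,(4) and Lemma \ref{lemm:loc} finish the proof.
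\end{proof}

\appendix
\section{The interior estimate}\label{sec:a}
Here we prove Lemma \ref{lemm:int}. Step 1 is the argument of Takahashi \cite{Tak}. The use of a bound in $\B$ to close a local energy estimate appears, in three dimensions, in the work of Seregin and Zhou \cite{SZ}. Constants in this appendix may depend on $M$ and $K$.

We use the parabolic Sobolev inequalities on $\R\times\R^2$. With $\mathcal E=(\partial_t-\Delta)^{-1}$, they state that
\[
\mathcal E:L^{4/3}\to L^4,\qquad\nabla\mathcal E:L^q\to L^{q^*}\quad\Bigl(\frac1{q^*}=\frac1q-\frac14,\ 1<q<4\Bigr).
\]
Moreover, $\nabla\mathcal E$ maps compactly supported $L^6$ functions into $C^{1/6}_{\rm loc}$.

\begin{proof}[Proof of Lemma \ref{lemm:int}]
\emph{Step 1: Qualitative regularity.} Let $\omega=\curl u$. Since $u\otimes u\in L^2_{\rm loc}$, maximal regularity and the smoothness of caloric distributions give $\omega\in L^2_{\rm loc}(Q_4)$. Hence $\nabla u\in L^2_{\rm loc}(Q_4)$ and
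\begin{equation}\label{eq:vort}
\partial_t\omega-\Delta\omega+\div(u\omega)=\curl f.
\end{equation}
For a cylinder $Q\Subset Q_4$ and $\zeta\in C_c^\infty(Q)$, we have in $Q$
\begin{align*}
\zeta\omega+\mathcal E\div(1_Qu\,\zeta\omega)=\mathcal E\bigl[&(\partial_t\zeta+\Delta\zeta+u\cdot\nabla\zeta)\omega\\
&-2\div(\omega\nabla\zeta)+\zeta\curl f\bigr].
\end{align*}
The right-hand side is in $L^4(Q)$. The operator $\mathcal E\div(1_Qu\,\cdot)$ has norm at most $C\n{u}_{L^4(Q)}$ on both $L^2(Q)$ and $L^4(Q)$. For small $Q$, the Neumann series shows that $\zeta\omega\in L^4$. Thus $u\omega\in L^2_{\rm loc}$. It follows that $\nabla\omega\in L^2_{\rm loc}$ and that the local energy identity for \eqref{eq:vort} is valid.

\emph{Step 2: The enstrophy bound.} By Newton's theorem, there is a radial function $\kappa$, supported in $B_1$, with $\Delta\kappa=\delta_0-\phi$. It satisfies $\kappa\in L^2$ and $|\nabla\kappa|\le C/|x|$. With $\kappa_h=\kappa(\cdot/h)$, the relation $\Delta u=\nabla^\perp\omega$ gives
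\begin{equation}\label{eq:rep}
u=\phi_h*u+\kappa_h*\nabla^\perp\omega
\end{equation}
at points whose distance from $\partial B_4$ exceeds $h$.

Let $2\le r<r'\le3$, $d=r'-r$, and $r''=r+d/2$. Put $A(t)=1+\n{\nabla\omega(t)}_{L^2(B_{r'})}$. For $0<h\le d/2$, Poincar\'e's inequality, \eqref{eq:test}, and \eqref{eq:rep} yield
\[
\n{\omega(t)}_{L^2(B_{r''})}\le C(hA+h^{-2}),\qquad\n{u(t)}_{L^\infty(B_{r''})}\le C(hA+h^{-1}).
\]
We choose $h=dA^{-1/3}/2$ in the first bound and $h=dA^{-1/2}/2$ in the second. This gives
\[
\n{\omega(t)}_{L^2(B_{r''})}\le Cd^{-2}A^{2/3},\qquad\n{u(t)}_{L^\infty(B_{r''})}\le Cd^{-1}A^{1/2}.
\]
We test \eqref{eq:vort} with $\zeta^2\omega$, where $\zeta\in C_c^\infty(Q_{r''})$ is a standard cut-off equal to $1$ on $Q_r$. By Young's inequality,
\begin{align*}
\sup_{|t|<r^2}\n{\omega}_{L^2(B_r)}^2+\n{\nabla\omega}_{L^2(Q_r)}^2
&\le C+C\iint_{Q_{r''}}(d^{-2}+d^{-1}|u|)\omega^2\,dx\,dt\\
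&\le Cd^{-6}\int_{|t|<r'^2}A^{11/6}dt\\
&\le\frac12\n{\nabla\omega}_{L^2(Q_{r'})}^2+Cd^{-72}.
\end{align*}
The iteration lemma \cite[Chapter V, Lemma 3.1]{Gia} gives $\n{\nabla\omega}_{L^2(Q_{5/2})}\le C$. Taking $r=2$ and $r'=5/2$, we then bound $\omega$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$ on $Q_2$, and hence in $L^4(Q_2)$.

\emph{Step 3: Bootstrap.} We now work in a finite sequence of shrinking cylinders containing $Q_1$. In \eqref{eq:rep} we move the derivative onto $\kappa_h$. This bounds $u$ in $L^\infty_tL^q_x$ for every finite $q$, and so $u\omega$ is bounded in $L^3$. By \eqref{eq:vort}, $\omega$ is bounded in $L^{12}$. Then $u\omega$ is bounded in $L^6$, and $\omega$ in $C^{1/6}$. A last application of \eqref{eq:rep} bounds $u$ in $L^\infty(Q_1)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, and R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.
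\bibitem{Cal} C.~P.~Calder\'on, \emph{Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$}, Trans. Amer. Math. Soc. \textbf{318} (1990), 179--200.
\bibitem{CH} A.~Cheskidov and H.~Hou, \emph{On non-uniqueness of mild solutions and stationary singular solutions to the Navier--Stokes equations}, arXiv:2603.03666.
\bibitem{CM} D.~Cioranescu and F.~Murat, \emph{Un terme \'etrange venu d'ailleurs}, Coll\`ege de France Seminar, Vol.~II, Pitman, 1982, 98--138.
\bibitem{Fuj24} M.~Fujii, \emph{Ill-posedness of the two-dimensional stationary Navier--Stokes equations on the whole plane}, Ann. PDE \textbf{10} (2024); arXiv:2304.08367.
\bibitem{Fuj26} M.~Fujii, \emph{Time-periodic solutions to the Navier--Stokes equations on the whole space including the two-dimensional case}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{43} (2026), 1043--1077; arXiv:2312.10878.
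\bibitem{FujL2} M.~Fujii, \emph{Non-unique $L^2$ solutions to the stationary Navier--Stokes equations on the whole plane}, arXiv:2608.17456.
\bibitem{Gal} G.~P.~Galdi, \emph{Existence and uniqueness of time-periodic solutions to the Navier--Stokes equations in the whole plane}, Discrete Contin. Dyn. Syst. Ser. S \textbf{6} (2013), 1237--1257.
\bibitem{Gia} M.~Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.
\bibitem{Gui} J.~Guillod, \emph{Steady solutions of the Navier--Stokes equations in the plane}, arXiv:1511.03938.
\bibitem{GKR} J.~Guillod, M.~Korobkov, and X.~Ren, \emph{Existence and uniqueness for plane stationary Navier--Stokes flows with compactly supported force}, Comm. Math. Phys. \textbf{397} (2023), 729--762.
\bibitem{HI} M.~Haragus and G.~Iooss, \emph{Local bifurcations, center manifolds, and normal forms in infinite-dimensional dynamical systems}, Springer, 2011.
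\bibitem{Hed} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.
\bibitem{KN} H.~Kozono and M.~Nakao, \emph{Periodic solutions of the Navier--Stokes equations in unbounded domains}, Tohoku Math. J. \textbf{48} (1996), 33--50.
\bibitem{Mar} P.~Maremonti, \emph{Existence and stability of time-periodic solutions to the Navier--Stokes equations in the whole space}, Nonlinearity \textbf{4} (1991), 503--529.
\bibitem{Mie} A.~Mielke, \emph{Reduction of quasilinear elliptic equations in cylindrical domains with applications}, Math. Methods Appl. Sci. \textbf{10} (1988), 51--66.
\bibitem{ON} R.~O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. \textbf{30} (1963), 129--142.
\bibitem{SZ} G.~Seregin and D.~Zhou, \emph{Regularity of solutions to the Navier--Stokes equations in $\dot B^{-1}_{\infty,\infty}$}, J. Math. Sci. \textbf{244} (2020), 1003--1009.
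\bibitem{Sve} V.~\v Sver\'ak, \emph{On Landau's solutions of the Navier--Stokes equations}, J. Math. Sci. \textbf{179} (2011), 208--228.
\bibitem{Tak} S.~Takahashi, \emph{On interior regularity criteria for weak solutions of the Navier--Stokes equations}, Manuscripta Math. \textbf{69} (1990), 237--254.
\bibitem{Yam00} M.~Yamazaki, \emph{The Navier--Stokes equations in the weak-$L^n$ space with time-dependent external force}, Math. Ann. \textbf{317} (2000), 635--675.
\bibitem{Yam09} M.~Yamazaki, \emph{The stationary Navier--Stokes equation on the whole plane with external force with antisymmetry}, Ann. Univ. Ferrara \textbf{55} (2009), 407--423.
\end{thebibliography}
\end{document}
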